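\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ns}[1]{{}^{*}\!#1}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\One}{\mathrm{One}}
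\newcommand{\Step}{\mathrm{Step}}
\newcommand{\dir}[2]{\medskip\noindent\emph{Direction #1} (#2).\ }

\title{The Big-O Problem Is Decidable\\ for Automata of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One weighted automaton is big-O of another if its value on every word is at most a fixed multiple of the other's. Chistikov, Kiefer, Murawski and Purser proved that this relation is undecidable in general and asked about polynomially ambiguous automata.

We show that the big-O problem is decidable for automata with weights in $\N$ as soon as one of the two has polynomial growth. Rational weights are also allowed, provided that no cycle has weight below one. No number-theoretic conjecture is needed. In particular, one can compare, up to a constant factor, the numbers of runs of two polynomially ambiguous automata, the numbers of answers to two MSO queries on words, and the output lengths of two polyregular functions.

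Pumping does not solve the problem: an unbounded ratio can be bounded on every bounded language, and can grow as slowly as any given iterated logarithm. Instead we compute, in linear arithmetic, all the orders of magnitude that finitely many automata of polynomial growth can attain together. This also decides little-o, and shows that the best exponent $t$ in $f=O(g^t)$ is rational and computable.
\end{abstract}

\section{Introduction}\label{sec:intro}

A weighted automaton maps a finite word to a number by multiplying the weights along each accepting run and adding up the results. With probabilities as weights, it describes a labelled Markov chain. With all weights equal to one, it counts the runs of a nondeterministic finite automaton (NFA), and so it can count the answers to a query of monadic second-order logic (MSO).

Equality of two such functions is decidable~\cite{Sch61}. Pointwise inequality is not, even for very simple counting functions. Indeed, polynomials with coefficients in $\N$ can be evaluated on the words $a_1^{n_1}\cdots a_m^{n_m}$, and Hilbert's tenth problem applies (see, e.g.,~\cite{Bel22}).

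Chistikov, Kiefer, Murawski and Purser~\cite{CKMP22} proposed allowing a constant factor. Their \emph{big-O problem} asks, for automata $\cA$ and $\cB$, whether some $c>0$ satisfies
\[
 f_\cA(w)\le c\cdot f_\cB(w)\qquad\text{for all } w\in\Sigma^* .
\]
They proved it undecidable in general. They proved it decidable for unary and for unambiguous automata and, assuming Schanuel's conjecture, for bounded languages and for finitely ambiguous automata. In each of these positive cases, growth depends only on how often each of finitely many loops is taken. This is no longer so for polynomially ambiguous automata, and they left that case open.

This paper solves the problem for polynomially ambiguous automata that count runs, and for a larger class. Call an automaton \emph{non-decaying} if none of its cycles has weight less than one. Every automaton with weights in $\N$ is non-decaying. We obtain the following results.
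\begin{itemize}
\item The big-O problem is \textbf{decidable} for two non-decaying automata if at least one of them is \textbf{polynomially bounded} (Theorem~\ref{thm:main}). The other may grow exponentially. The growth hypothesis cannot be dropped: multiplying the undecidable instances of~\cite[Section~4]{CKMP22} by a common denominator gives instances with weights in $\N$.
\item Negative instances need not have \textbf{pumping witnesses}. For every $r$ there are two polynomially ambiguous NFAs whose ratio of run counts is unbounded, is bounded on every bounded language, and is at most an $r$-fold iterated logarithm of the length (Examples~\ref{ex:hardy} and~\ref{ex:slow}).
\item The \textbf{joint asymptotics} of finitely many polynomially bounded non-decaying automata can be computed. Hence big-O and little-o are decidable between any terms built from them with $+$, $\times$, $/$, $\min$, $\max$ and rational powers (Corollary~\ref{cor:terms}). The \textbf{optimal exponent} in $f_\cA=O(f_\cB^{\,t})$ is rational and computable, and one can decide whether it is attained (Corollary~\ref{cor:exponent}).
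\item The theorem applies to \textbf{MSO queries}, to \textbf{polyregular functions}, and to polynomially ambiguous labelled Markov chains whose cycle probabilities depend only on the letters read (Corollary~\ref{cor:apps}).
\end{itemize}
We do not treat polynomially ambiguous automata with arbitrary rational weights.

\paragraph*{Further motivation and related work}
The growth of one automaton as a function of word length is well understood, from the work of Sch\"utzenberger~\cite{Sch62} and of Weber and Seidl~\cite{WS91} to recent results on polyregular functions and MSO queries~\cite{Boj23,CDL23,GLN25}. These results decide the special case $f_\cB(w)=(|w|+1)^k$, in which pumping does give witnesses.

Over tropical semirings, comparison up to a constant factor is decidable for min-plus automata, by Colcombet and Daviaud~\cite{CD13}, and for max-plus automata, by Daviaud, Purser and Tcheng~\cite{DPT23}. The latter theorem is the closest earlier result to ours. It uses Simon's factorisation forests~\cite{Sim90}, as does the analysis of boundedness by Czerwi\'nski et al.~\cite{CLMPW22}. We use forests in the same role. The main work here is the treatment of a single idempotent node.

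For graphs, comparing counting functions up to powers leads to the homomorphism domination exponent of Kopparty and Rossman~\cite{KR11} and to tropicalised graph profiles~\cite{BRST22}. Corollaries~\ref{cor:terms} and~\ref{cor:exponent} are counterparts for MSO on words.

Two further ideas come from elsewhere. Cutting a sequence where its partial sums double is the blocking technique for Hardy-type inequalities~\cite{GE98}, and Example~\ref{ex:hardy} is a familiar endpoint failure of such an inequality. The use of Ramsey's theorem to replace a long sequence by a rapidly growing one appears in the work of Bukh and Matou\v{s}ek~\cite{BM14} and in the elimination of Ramsey quantifiers~\cite{BGLZ24}. The new feature of our key lemma (Lemma~\ref{lem:chain}) is that the length of the sequence is itself one of the unknown magnitudes.

\section{Preliminaries}\label{sec:prelims}

Inequalities between vectors or matrices are entrywise, and $\log$ has base~$2$.

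\begin{defi}
A \emph{weighted automaton} $\cA=\langle Q,\Sigma,M,s,F\rangle$ has a finite set of states $Q$, a finite alphabet $\Sigma$, matrices $M(a)\in\Q_{\ge0}^{Q\times Q}$ for $a\in\Sigma$, an initial state $s$, and final states $F\subseteq Q$. It computes
\[
 f_\cA(w)=\sum_{t\in F}M(w)(s,t),\qquad\text{where } M(a_1\cdots a_n)=M(a_1)\cdots M(a_n).
\]
Transitions are the non-zero entries of the $M(a)$. We always delete those that lie on no accepting run. The automaton is \emph{non-decaying} if the product of the weights along every cycle is at least~$1$. It is \emph{polynomially bounded} if $f_\cA(w)$ is at most a polynomial in $|w|$, and \emph{polynomially ambiguous} if the number of accepting runs is.
\end{defi}

\begin{defi}[\textsc{Big-O Problem}]\mbox{}\\
\begin{tabular}{ll}
\textsc{input} & Weighted automata $\cA$ and $\cB$ over the same alphabet\\
\textsc{output} & Is there $c>0$ with $f_\cA(w)\le c\cdot f_\cB(w)$ for all words $w$?
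\end{tabular}
\end{defi}

\begin{lem}\label{lem:normalise}
A non-decaying automaton can be effectively replaced by one whose non-zero weights are all at least $1$, changing its function by a factor bounded above and below by positive constants.
\end{lem}
\begin{proof}
In each strongly connected component choose a root, and let $\pi(q)$ be the least weight of a path from the root to $q$. It is attained on a simple path. Replace the weight $\omega$ of a transition from $p$ to $q$ inside a component by $\pi(p)\omega/\pi(q)\ge1$. Give weight $1$ to transitions between components. A run visits at most $|Q|$ components, so its weight changes by a bounded factor.
\end{proof}

From now on, non-decaying automata are assumed to have this form. Given two of them, $\cA$ and $\cB$, write $A(w)$ and $B(w)$ for their matrices and put $Q=Q_\cA\uplus Q_\cB$. Let $\beta>1$ be the minimum of $2$ and of all weights greater than $1$. Every entry of $A(w)$ or $B(w)$ is $0$, $1$, or at least $\beta$.

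Identifying all values greater than $1$ turns $\{0\}\cup[1,\infty)$ into a semiring $\{0,1,\top\}$. The \emph{pattern} $\eta(w)$ is the image in this semiring of the block-diagonal matrix $A(w)\oplus B(w)$. The patterns of non-empty words form a computable finite semigroup~$S$.

For an idempotent $e\in S$, write $p\to q$ if $e(p,q)\ne0$. This relation is transitive. Write $p\sim q$ if $p\to q\to p$. A state $q$ is \emph{looping} if $q\to q$, and \emph{plain} if $e(q,q)=1$.

\begin{lem}\label{lem:idem}
Let $e\in S$ be idempotent.
\begin{enumerate}
\item[(a)] If $q$ is plain and $p\sim q$, then $p=q$.
\item[(b)] If $p\to q$, then $p\to r\to q$ for some looping $r$.
\item[(c)] A $\to$-path visits each non-looping state at most once.
\item[(d)] Let $G_i,H_i$ be non-negative matrices supported on $\to$, and let $C\ge1$. Suppose $G_i\le CH_i$, and $G_i(p,q)\le H_i(p,q)$ whenever $p\sim q$. Then $G_1\cdots G_n\le C^{|Q|}H_1\cdots H_n$.
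\end{enumerate}
\end{lem}
\begin{proof}
For (a), a state $p\neq q$ with $p\sim q$ would give two paths from $q$ to $q$ in $e^2=e$. For (b), use $e=e^{|Q|+2}$ and take a repeated interior state of a path. Part (c) follows from transitivity. For (d), after a step $p\to q$ with $p\not\sim q$ a path never returns to $p$. So each path has at most $|Q|$ such steps.
\end{proof}

We use Simon's theorem in the following form.

\begin{thm}[Simon~\cite{Sim90}]\label{thm:simon}
For $e\in S$, let $W_0(e)$ be the set of letters with pattern $e$. Let $W_{h+1}(e)$ be the union of $W_h(e)$, of all $W_h(e')W_h(e'')$ with $e'e''=e$, and, if $e$ is idempotent, of $W_h(e)^+$. Then $W_{9|S|}(e)$ is the set of all non-empty words with pattern $e$.
\end{thm}

\section{The big-O problem is decidable under polynomial growth}\label{sec:main}

\begin{thm}\label{thm:main}
The big-O problem is decidable for pairs of non-decaying weighted automata at least one of which is polynomially bounded.
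\end{thm}

The proof occupies Sections~\ref{sec:tame}--\ref{sec:profile}. We first show why the methods for bounded languages cannot give it.

\subsection{Difference to the bounded case}

The number of tuples of positions that satisfy an MSO formula is the number of runs of a polynomially ambiguous NFA, which guesses the tuple and checks it deterministically. We describe our examples in this way.

\begin{exa}[Pumping is insufficient]\label{ex:hardy}
For $w=a^{n_1}b\cdots a^{n_k}b$ with $k\geq 1$ and all $n_j\ge1$, let
\[
 k(w)=k,\qquad h(w)=\sum_j n_j,\qquad g(w)=\sum_j j\,n_j^2 ,
\]
and let these functions be $0$ on other words. Then $h^2$ counts pairs of $a$-positions. The function $g$ counts pairs of $a$-positions in one block, together with a $b$ that ends this block or an earlier one. By Cauchy--Schwarz,
\[
 \frac{h(w)^2}{g(w)}\le 1+\frac12+\dots+\frac1k\le 1+\ln k ,
\]
and the first inequality is an equality for $n_j=k!/j$. So $h^2$ is not big-O of $g$.

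However, a group of $N$ blocks of the same length $n$ contributes $Nn$ to $h$ and at least $N^2n^2/2$ to $g$. Hence $h(w)^2\le 2m\,g(w)$ if $w$ has at most $m$ different block lengths. In a bounded language $w_1^*\cdots w_l^*$, the number of different block lengths in a word is bounded. So $h^2$ is big-O of $g$ on every bounded language.
\end{exa}

\begin{exa}[Very slow divergence]\label{ex:slow}
Fix $r$. On words $w=w_1\#\cdots\#w_r$, with each $w_i$ as above, define
\[
 f(w)=\prod_i h(w_i)^2,\qquad f'(w)=\sum_i k(w_{i-1})\,g(w_i)\prod_{j\ne i}h(w_j)^2,
\]
where $k(w_0)$ stands for $1$. Both functions count MSO-definable tuples. With $R_i=h(w_i)^2/g(w_i)$ we have $f'/f=\sum_i k(w_{i-1})/R_i$.

Choosing $w_1,\dots,w_r$ in turn makes this sum as small as we like, so $f/f'$ is unbounded. But if $f/f'\ge1$, then $k(w_{i-1})\le R_i\le1+\ln k(w_i)$ for all $i$. Therefore $f/f'\le R_1$ is at most the $r$-th iterate of $x\mapsto1+\ln x$, applied to $|w|$. As before, $R_1$ is bounded on every bounded language.
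\end{exa}

\subsection{Proof plan}

The examples show that a witness may need unboundedly many factors of different sizes, and that logarithmic factors cannot be ignored. We will never compute with logarithms, though. It suffices to record that one quantity is infinitely smaller than another, because a witness may then separate the two by as large a gap as it needs. The proof has four steps.
\begin{enumerate}
\item Define \emph{tame} sets, whose asymptotic behaviour has an effective description in linear arithmetic, and show that they are closed under forming long increasing chains (Section~\ref{sec:tame}).
\item Deduce that arbitrarily long products of matrices preserve tameness (Section~\ref{sec:products}).
\item Reduce all words, up to constant factors, to those generated by a finite expression (Section~\ref{sec:expressions}).
\item Conclude that the joint values of the two automata form a tame set (Section~\ref{sec:profile}).
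\end{enumerate}

\section{Tame sets}\label{sec:tame}

\subsection{Definitions}

A \emph{coarse set} in $\R^m$ is an increasing sequence $X=(X_C)_{C=1,2,\dots}$ of subsets of $\R^m$, called its \emph{levels}. Think of $C$ as a tolerated constant. We write $X\sqsubseteq Y$ if every level of $X$ is contained in some level of $Y$, and $X\equiv Y$ if this holds in both directions. Unions, intersections, preimages and projections are taken level by level.

Fix an $\aleph_1$-saturated elementary extension $\ns\R$ of the structure consisting of $\R$ with all its relations (see, e.g.,~\cite{TZ12}). Let $\V$ be $\ns\R$ modulo its finite elements. This is an ordered real vector space. For a coarse set $X$, let $\widehat X\subseteq\V^m$ be the image of $\bigcup_{C\in\N}\ns X_C$.

For $x,y\in\V$ we write $x\ll y$ if $n|x|<|y|$ for all $n\in\N$. We write $x\preceq y$ if $y\ll x$ fails, and $x\asymp y$ if $x\preceq y\preceq x$. A \emph{scale} is a tuple $T_1\gg\dots\gg T_k>0$ in $\V$. Its elements are linearly independent, and a non-zero linear combination of them has the sign and the $\asymp$-class of its first non-zero term.

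\begin{lem}\label{lem:extend}
If $y$ is outside the span of a scale $T$, then one element can be inserted into $T$ to give a scale that spans the same space as $T$ and $y$.
\end{lem}
\begin{proof}
If $y\asymp T_t$, there is a real $\alpha$ with $y-\alpha T_t\ll T_t$; replace $y$ by this difference. After at most $k$ such steps, $y$ is in a new $\asymp$-class. Insert $|y|$.
\end{proof}

A \emph{plan} is a real $k\times m$ matrix $d$ with rows $d_1,\dots,d_k$, and $Td$ denotes $\sum_tT_td_t$. A column is \emph{positive} if it is non-zero and its first non-zero entry is positive.

A \emph{growth function} is a non-decreasing $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(\tau)\ge\tau$. A tuple of reals $(T_1,\dots,T_k)$ is \emph{$\Phi$-sparse} if $T_t\ge\Phi(T_{t+1})$ for all $t$, where $T_{k+1}=0$. Subtuples of a $\Phi$-sparse tuple are $\Phi$-sparse.

\begin{defi}\label{def:tame}
A coarse set $X$ in $\R^m$ is \emph{tame} if, given $k\geq0$, one can compute a formula of linear real arithmetic with rational coefficients that defines a set $\Theta_k(X)\subseteq\R^{k\times m}$ with these two properties.
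\begin{enumerate}
\item[(N)] If $T$ is a scale of length $k$ and $Td\in\widehat X$, then $d\in\Theta_k(X)$.
\item[(S)] If $d\in\Theta_k(X)$, then there are a level $C$ and a growth function $\Phi$ such that $Td\in X_C$ for every $\Phi$-sparse real tuple $T$.
\end{enumerate}
\end{defi}

Tameness is invariant under $\equiv$. By transferring (S) to $\ns\R$, we see that $\Theta_k(X)$ consists exactly of those $d$ for which $Td\in\widehat X$ for some scale $T$. All our tameness statements are effective: the proofs construct the new formulas from the old ones. The constants $C$ and the functions $\Phi$ never have to be computed.

\begin{lem}\label{lem:closure}
For a rational linear form $\ell$, the coarse sets with levels $\{\ell\le0\}$ and $\{\ell\le C\}$ are tame. Tame sets are closed under finite unions, finite intersections, preimages under rational linear maps, and projections.
\end{lem}
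\begin{proof}
For both kinds of half-space, let $\Theta_k$ say that the column $(\ell(d_t))_t$ is not positive. Property (N) is clear, and (S) holds with $\Phi(\tau)=K(\tau+1)$ for large $K$. For unions, intersections and preimages, apply the same operation to the sets $\Theta_k$.

Now project away one coordinate of $X$. Accept $d$ if some plan in $\Theta_k(X)\cup\Theta_{k+1}(X)$ becomes, after deleting that column, either $d$ or $d$ with one zero row inserted. Property (N) follows from Lemma~\ref{lem:extend}. For (S), note that a $(\Phi\circ\Phi)$-sparse tuple leaves room to insert one value anywhere and remain $\Phi$-sparse.
\end{proof}

\begin{lem}\label{lem:test}
Let $X$ be tame in $\R^m$. A real linear form $\ell$ is unbounded above on some level of $X$ if and only if the column $(\ell(d_t))_t$ is positive for some $d\in\Theta_k(X)$ with $k\le m$. For rational $\ell$ this is decidable.
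\end{lem}
\begin{proof}
If $\ell$ is unbounded above on $X_C$, then $\ell(x)>0$ for some $x\in\widehat X$. By Lemma~\ref{lem:extend}, $x=Td$ for a scale of length at most $m$, and (N) applies. The converse follows from (S). Linear real arithmetic is decidable.
\end{proof}

\subsection{The chain lemma}

The following operation describes a task that is shared among many steps. Step $s$ does a fraction $2^{-\theta_s}$ of the work, and moves some counters from $u_s$ up to $v_s$.

\begin{defi}\label{def:chain}
Let $X$ be a coarse set of tuples $(c,\theta,u,v)\in\R^m\times\R\times\R^r\times\R^r$, where $r\ge1$, all of which satisfy $u\le v$. Then $c\in\Ch(X)_C$ if there is a finite sequence $(\theta_s,u_s,v_s)_s$, called a \emph{chain}, with
\[
 (c,\theta_s,u_s,v_s)\in X_C,\qquad v_s+1\le u_{s+1}\ \text{ in every coordinate},\qquad \sum_s2^{-\theta_s}\ge\frac1C .
\]
\end{defi}

\begin{lem}[The chain lemma]\label{lem:chain}
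If $X$ is tame, then so is $\Ch(X)$.
\end{lem}

\begin{proof}
Let $Y$ be the projection to the coordinates $c$ of the set with levels $X_C\cap\{\theta\le C\}$. It is tame, and chains of length one show that $Y\sqsubseteq\Ch(X)$. To describe long chains we use schedules.

A \emph{schedule} partitions the rows of a plan into intervals and labels each interval \emph{fixed}, \emph{rising} or \emph{falling}. Given a number $n$ of copies, introduce symbols $T_{t,a}$ for all rows $t$ and $1\le a\le n$. For a fixed row $t$, identify $T_{t,1},\dots,T_{t,n}$. Order the symbols from largest to smallest, interval by interval, as follows:
\begin{itemize}
\item in a fixed interval, by increasing $t$;
\item in a rising interval, by decreasing $a$, and then by increasing $t$;
\item in a falling interval, by increasing $a$, and then by increasing $t$.
\end{itemize}
The symbols of any two copies $a<b$ are ordered like those of copies $1$ and $2$.

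Let $\Theta_k(\Ch(X))$ consist of $\Theta_k(Y)$ and of all $d$ for which there are $k'\le k+3(2r+1)$, a plan $d'\in\Theta_{k'}(X)$ and a schedule satisfying the following conditions.
\begin{enumerate}
\item[(i)] The $c$-columns of $d'$ are obtained from $d$ by inserting zero rows, and every non-fixed row is an inserted one.
\item[(ii)] The $\theta$-column of $d'$ is zero in every non-fixed row and in every row preceding a non-fixed row.
\item[(iii)] For each $i\le r$, the formal sum $\sum_tT_{t,2}\,d'_t(u_i)-\sum_tT_{t,1}\,d'_t(v_i)$ is non-zero, and its largest symbol has a positive coefficient.
\end{enumerate}
Here $d'_t(u_i)$ is the entry of row $t$ in the column of the $i$-th coordinate of $u$. There are finitely many choices of insertions and schedules, so this is a computable formula of linear arithmetic.

\dir{1}{property (S)}
For $d\in\Theta_k(Y)$ there is nothing to prove. Otherwise take $d'$ and a schedule as above, and let $C,\Phi$ witness (S) for $d'$. Enlarge $\Phi$ so that the sums in (iii) are at least $1$ whenever the symbols have $\Phi$-sparse values.

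Given a real tuple $T$, assign values to the symbols from the smallest upwards. A row of $d$ receives its value from $T$. Any other symbol receives $\Phi$ of the previous value, starting from $0$. By (ii), all rows that contribute to $\theta$ are fixed, and receive their values before the first non-fixed symbol is reached. At that moment $\theta$ is determined, and we choose the number of copies to be $n=\lceil2^\theta\rceil$.

We check that there is enough room. Let $\tau$ be the latest value taken from $T$, or $0$ if there is none. Write $\Phi^j$ for the $j$-th iterate of $\Phi$, and $\|d'\|$ for the sum of the absolute values of the entries of $d'$. If non-fixed symbols occur before the next row of $d$, then
\[
 n\le n(\tau):=\bigl\lceil 2^{\|d'\|\,\Phi^{k'}(\tau)}\bigr\rceil .
\]
In any case, at most $k'n(\tau)$ symbols occur before that row. So if $T$ is sparse for the growth function $\tau\mapsto\Phi^{k'n(\tau)+1}(\tau)$, then all the assigned values together are $\Phi$-sparse.

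For each $a\le n$, the point $\sum_tT_{t,a}d'_t$ therefore lies in $X_C$. By (i) and (ii) it has the form $(Td,\theta,u_a,v_a)$. By (iii), $v_a+1\le u_{a+1}$. Finally $n2^{-\theta}\ge1$, so $Td\in\Ch(X)_C$.

\dir{2}{property (N)}
We first extract well-separated steps from an ordinary chain.

\begin{clm}\label{clm:sample}
For all $C$ and $K$ there is $C'$ such that every chain at level $C$ has either a step with $\theta_s\le C'$, or steps $s_1<\dots<s_K$ with
\begin{equation}\label{eq:separated}
 \theta_{s_a}\ge K\quad\text{for all }a,\qquad u_{s_b}-v_{s_a}\ge K(\theta_{s_a}+\theta_{s_b})\quad\text{for all }a<b .
\end{equation}
\end{clm}
\begin{proof}
Take $C'\ge K$ large, and suppose that all $\theta_s>C'$. Each weight $2^{-\theta_s}$ is then at most $1/(2KC)$. So we can greedily find $K$ consecutive intervals of steps, each of total weight at least $1/(2KC)$.

For $s$ in such an interval $J$, let $\delta(s)\ge1$ be its distance to the nearest integer outside $J$. Since $\sum_{s\in J}\delta(s)^{-2}<4$, some $s\in J$ has $2^{-\theta_s}\ge\delta(s)^{-2}/(8KC)$. For large $C'$, this gives $\delta(s)\ge K\theta_s+1$. Choose one such step from each interval. For $a<b$ we obtain
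\[
 u_{s_b}-v_{s_a}\ge s_b-s_a\ge\delta(s_a)+\delta(s_b)-1\ge K(\theta_{s_a}+\theta_{s_b}). \qedhere
\]
\end{proof}

Now let $T$ be a scale, and let $c\in\ns{\Ch(X)}_C$ have image $Td$. If $c\in\ns Y_{C'}$ for some $C'\in\N$, then $d\in\Theta_k(Y)$ and we are done. Otherwise, transferring Claim~\ref{clm:sample} gives, for every $K\in\N$, a sequence of $K$ tuples $\zeta=(\theta,u,v)$ that satisfy $(c,\zeta)\in\ns X_C$ and~\eqref{eq:separated}.

By the finite Ramsey theorem and saturation, we get such tuples $\zeta_0,\zeta_1,\zeta_2,\dots,\zeta_\infty$ that satisfy~\eqref{eq:separated} for all $K$ at once and are \emph{indiscernible}. By this we mean that, in $\V$, the sign of a real linear form in $T,\zeta_{a_1},\dots,\zeta_{a_j}$ is the same for all $a_1<\dots<a_j$. (This is the standard construction of indiscernibles~\cite[Section~5.1]{TZ12}, applied to the formulas ``linear form $>$ real constant''.) From now on we work in $\V$, where
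\begin{equation}\label{eq:gap}
 \theta_a>0,\qquad u_{b,i}-v_{a,i}>0,\qquad u_{b,i}-v_{a,i}\gg\theta_a+\theta_b\qquad(a<b,\ i\le r).
\end{equation}

Let $E$ be the span of $T$ and of the coordinates of $\zeta_0$ and $\zeta_\infty$. Using Lemma~\ref{lem:extend}, extend $T$ to a scale that spans $E$, and then to a scale $(T_{t,1})_{t\le k'}$ that also spans the coordinates of $\zeta_1$. At most $3(2r+1)$ elements are inserted. Call $t$ \emph{fixed} if $T_{t,1}\in E$, and \emph{moving} otherwise. Write $(Td,\zeta_1)=\sum_tT_{t,1}d'_t$. Then $d'\in\Theta_{k'}(X)$ by (N) for $X$.

Each $T_{t,1}$ has the form $\lambda_t(\zeta_1)-\varepsilon_t$, with $\lambda_t$ a real linear form and $\varepsilon_t\in E$. We take $\lambda_t=0$ for fixed $t$. For $1\le a<\infty$ define $T_{t,a}=\lambda_t(\zeta_a)-\varepsilon_t$. By indiscernibility, $(T_{t,a})_t$ is a scale and $(Td,\zeta_a)=\sum_tT_{t,a}d'_t$. In the next two claims, $a$ and $b$ range over positive integers.

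\begin{clm}\label{clm:moving}
If $t$ is moving, then either $T_{t,a}\ll T_{t,b}$ for all $a<b$, or $T_{t,a}\gg T_{t,b}$ for all $a<b$.
\end{clm}
\begin{proof}
Put $y_j=\lambda_t(\zeta_j)$ for $j\in\N\cup\{\infty\}$. This sequence is not constant, as $T_{t,1}\notin E$. Hence it is strictly monotone.

Suppose that $|y_1-y_0|\le|y_2-y_1|$. The same then holds for all increasing triples of indices, so $|y_{n+1}-y_0|\ge2^n|y_1-y_0|$. By indiscernibility, $|y_2-y_0|\ge2^n|y_1-y_0|$ for all $n$, and so $y_1-y_0\ll y_2-y_1$. If instead $|y_1-y_0|>|y_2-y_1|$, the symmetric argument gives $y_\infty-y_2\ll y_2-y_1$.

Assume now that $T_{t,1}\asymp T_{t,2}$. Then $y_2-y_1\preceq T_{t,1}$. In the first case we get $T_{t,1}\asymp y_0-\varepsilon_t$, and in the second $T_{t,2}\asymp y_\infty-\varepsilon_t$. Both of these elements lie in $E$. But every non-zero element of $E$ is in the $\asymp$-class of a fixed member of the scale, a contradiction. So $T_{t,1}\ll T_{t,2}$ or $T_{t,1}\gg T_{t,2}$, and indiscernibility finishes the proof.
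\end{proof}

\begin{clm}\label{clm:schedule}
There is a schedule, whose fixed rows are the fixed indices, such that the order of its symbols is the order $\gg$ on the elements $T_{t,a}$.
\end{clm}
\begin{proof}
Call an interval $[s,t]$ rising if $T_{s,a}\ll T_{t,b}$ for all $a<b$, and falling if this holds for all $a>b$. In a rising interval, $T_{p,a}\ll T_{q,b}$ for all $p,q\in[s,t]$ and $a<b$; falling intervals are symmetric. So a fixed index lies in no such interval, and a rising interval is disjoint from a falling one. By Claim~\ref{clm:moving}, each moving index lies in an interval of one of these kinds.

If $[s,t]$ and $[s',t']$ are rising and $s\le s'\le t\le t'$, then $T_{s,1}\ll T_{t,2}\preceq T_{s',2}\ll T_{t',3}$. By indiscernibility, $[s,t']$ is rising. The same holds for falling intervals. Hence the maximal rising intervals, the maximal falling intervals and the fixed singletons partition the rows. The order within each part is as required.

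Let $s<t$ lie in different parts, and suppose that $T_{s,a}\preceq T_{t,b}$ for some $a,b$. Then $a\ne b$. If $a<b$, then $T_{s,1}\preceq T_{t,2}\ll T_{s,2}\preceq T_{t,3}$, so $[s,t]$ is rising. If $a>b$, it is falling. Both are impossible, so $T_{s,a}\gg T_{t,b}$ for all $a,b$.
\end{proof}

This schedule satisfies (i) by construction, and (iii) by~\eqref{eq:gap}. To obtain (ii), let $t^*$ be the first row with a non-zero $\theta$-entry, so that $\theta_a\asymp T_{t^*,a}$. Declare all rows $t\ge t^*$ fixed, shortening an interval if necessary. Now (i) and (ii) hold.

By~\eqref{eq:gap}, the largest symbol in each sum of (iii) was $\gg T_{t^*,1},T_{t^*,2}$, so it belongs to a row before $t^*$. The symbols of those rows keep their order and their coefficients, and are now larger than all other symbols. So (iii) still holds, and $d\in\Theta_k(\Ch(X))$.
\end{proof}

\section{Long products of matrices}\label{sec:products}

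From here on we use multiplicative notation, identifying $\R_{>0}^m$ with $\R^m$ through $\log$. We write $P\lesssim P'$ for the coarse set whose level $C$ is $P\le CP'$. Lemma~\ref{lem:closure} says that a coarse set is tame if it can be defined with $\wedge$, $\vee$ and $\exists$ from tame sets, monomial substitutions, and inequalities $\le$ or $\lesssim$ between monomials. Under $\lesssim$ we may also use sums of monomials, because a sum and a maximum differ by a bounded factor.

An \emph{item} is a pair $(\mu,N)$ consisting of a \emph{mass} $\mu>0$ and a non-negative matrix $N$. The \emph{envelope} of a set $\cI$ of items of the same dimensions is the coarse set
\[
 \env(\cI)_C=\{(\nu,G)>0 : \nu\le C\mu\text{ and }N\le CG\text{ for some }(\mu,N)\in\cI\}.
\]

\begin{lem}\label{lem:env}
A single rational item has a tame envelope. If $\cI$ and $\cI'$ have tame envelopes, then so do $\cI\cup\cI'$ and $\{(\mu\mu',NN'):(\mu,N)\in\cI,\ (\mu',N')\in\cI'\}$.
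\end{lem}
\begin{proof}
The first envelope is defined by $\nu\lesssim1$ and by $1\lesssim G(p,q)$ for the non-zero entries of $N$. Unions are immediate. For products, ask for $(\nu_1,G_1)\in\env(\cI)$ and $(\nu_2,G_2)\in\env(\cI')$ with $\nu\lesssim\nu_1\nu_2$ and $G_1G_2\lesssim G$. To see that nothing is lost, take $G_1$ and $G_2$ to be positive matrices slightly above $N$ and $N'$.
\end{proof}

\begin{prop}\label{prop:iterate}
Let $L$ be a finite set with a transitive relation $\to$ and a subset of \emph{plain} elements, such that $q\to p\to q$ with $q$ plain implies $p=q$. Let $\beta>1$. Let $\cI$ be a set of items whose matrices $N$ are indexed by $L\times L$, are supported on $\to$, and satisfy $N(q,q)=1$ for plain $q$ and $N(q,q)\ge\beta$ for all other $q$. If $\env(\cI)$ is tame, then so is the envelope of
\[
 \cI^+=\{(\mu_1+\dots+\mu_n,\ N_1\cdots N_n) : n\ge1,\ (\mu_i,N_i)\in\cI\}.
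\]
\end{prop}

The idea is to follow a row vector through the product. Its coordinates never decrease. Over any stretch, either all of them grow, which gives a chain, or one of them is nearly constant and can be frozen, which gives a simpler problem.

Let $Z$ be a set of plain elements, which we call \emph{frozen}. Let $\sigma=(\mu_i,N_i)_{i\le n}$ be a sequence of items from $\cI$, with total mass $\mass(\sigma)$. The \emph{$Z$-run} of $\sigma$ from a positive row vector $x$ is $x_0,\dots,x_n$, where $x_0=x$ and $x_i$ is $x_{i-1}N_i$ with the frozen coordinates reset to their values in $x$. Its \emph{output} is the vector with entry $x_n(q)$ for $q\notin Z$, and with the \emph{inflow}
\[
 \sum_{i=1}^n\sum_{p\ne q}x_{i-1}(p)N_i(p,q)
\]
as its entry for $q\in Z$. Runs and outputs are linear and monotone in $x$.

Let $\Run^Z_C$ consist of the positive triples $(\nu,x,y)$ such that, for some non-empty $\sigma$, we have $\nu\le C\,\mass(\sigma)$ and the $Z$-run of $\sigma$ from $x$ has output at most $Cy$. Define $\One^Z$ in the same way, allowing only sequences of length one. The output of a single item is given by sums of monomials in $x$ and $N$, so $\One^Z$ is tame.

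\begin{lem}\label{lem:run}
$\Run^Z$ is tame for every set $Z$ of plain elements.
\end{lem}
\begin{proof}
We use induction on the size of $H=L\setminus Z$.

Suppose that $H=\emptyset$. Then the output of $\sigma$ is the sum of the outputs $o_i$ of its items. We claim that $\Run^Z$ is equivalent to the tame set
\[
 \exists n\ge1:\ (\nu/n,\ x,\ y/n)\in\One^Z .
\]
In one direction, repeat one item $\lceil n\rceil$ times. In the other, let $\sigma$ witness level $C$ and have mass $\mu$. Since $\sum_i\sum_qo_i(q)/y(q)\le C|L|$, some $i$ has $\sum_qo_i(q)/y(q)\le C|L|\mu_i/\mu$. Take this item and $n=\mu/\mu_i$.

Now let $H\ne\emptyset$. Let $\Step^Z$ be the union of $\One^Z$ and of the sets
\begin{equation}\label{eq:freeze}
 x(q)\le y(q)\ \wedge\ \bigl(\nu,\ x,\ y[q\mapsto x(q)]\bigr)\in\Run^{Z\cup\{q\}}
\end{equation}
for all plain $q\in H$. Here $y[q\mapsto x(q)]$ is $y$ with its $q$-th entry replaced by $x(q)$. By induction, $\Step^Z$ is tame.

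\begin{clm}\label{clm:step}
We have $\Step^Z\sqsubseteq\Run^Z$. Conversely, there is a level $C_0$ with the following property. Suppose that the $Z$-run of a non-empty $\sigma$ from $x$ has output at most $y>0$, and that either $\sigma$ is a single item or some coordinate in $H$ grows by a factor less than $\beta$. Then $(\mass(\sigma),x,y)\in\Step^Z_{C_0}$.
\end{clm}
\begin{proof}
Let $\sigma$ witness~\eqref{eq:freeze} at level $C$. No $p\ne q$ with $p\to q$ is influenced by $q$, since $q$ is plain. So the inflow into $q$ is the same whether or not $q$ is frozen, and in the $Z$-run coordinate $q$ stays at most $(1+C)x(q)$. By induction along $\sigma$, the $Z$-run from $x$ is at most the $(Z\cup\{q\})$-run from $(1+C)x$. Its output is thus at most $C(1+C)y$.

For the converse, single items are covered by $\One^Z$. A coordinate $q$ that grows by a factor less than $\beta$ must be plain. Freezing it can only lower the other outputs, and its inflow is at most $\beta x(q)$. So~\eqref{eq:freeze} holds at any level $C_0\ge\beta$.
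\end{proof}

Write $x_Z$ and $x_H$ for the two parts of a vector. Let $X$ be the tame set of tuples $(c,n,u,v)$, with $c=(\nu,x,y)$ and $u,v\in\R_{>0}^H$, defined by
\[
 n\ge1,\qquad x_H\le u\le v\lesssim y_H,\qquad \bigl(\nu/n,\ (x_Z,u),\ (y_Z/n,v)\bigr)\in\Step^Z .
\]
The number $n$ plays the role of $2^\theta$. In multiplicative notation, a chain at level $C$ satisfies $2v_s\le u_{s+1}$ and $\sum_s1/n_s\ge1/C$. By Lemma~\ref{lem:chain}, it remains to show that $\Ch(X)\equiv\Run^Z$.

\dir{1}{$\Ch(X)\sqsubseteq\Run^Z$}
Take a chain at level $C$. By Claim~\ref{clm:step}, each step is witnessed in $\Run^Z_{C'}$ by a sequence $\sigma_s$, where $C'$ depends only on $C$. Choose $j\geq1$ with $2^j\ge C'$, and keep only the residue class of steps modulo $j$ with the largest sum of $1/n_s$. Then $C'v_s\le u_{s+1}$ for consecutive remaining steps. Passing to an initial segment, we may assume that $1/(jC)\le\sum_s1/n_s\le2$.

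Concatenate the remaining $\sigma_s$. By induction, the $Z$-run from $x$ is at most $(x_Z,u_s)$ when $\sigma_s$ begins, and at most $(x_Z,C'v_s)$ when it ends. So the final values on $H$ are at most $C'Cy_H$, and the inflows are at most $2C'y_Z$. The total mass is at least $\nu/(jCC')$.

\dir{2}{$\Run^Z\sqsubseteq\Ch(X)$}
Let $\sigma$, of mass $\mu$, witness $(\nu,x,y)\in\Run^Z_C$. Cut $\sigma$ greedily into \emph{windows}. A window ends as soon as every coordinate in $H$ has grown by a factor of at least $\beta$ since the window began; the last window may be incomplete. Split each window into its last item and the rest. During the rest, if it is non-empty, some coordinate in $H$ grows by a factor less than $\beta$. So the converse in Claim~\ref{clm:step} applies to both pieces.

From each window select the piece of larger mass $m_s$, so that $\sum_sm_s\ge\mu/2$. Put $n_s=\mu/m_s$, and let $u_s$ and $v_s$ be the $H$-parts of the run at the start and end of the piece. Discard the pieces whose inflow into some $q\in Z$ exceeds $4|Z|C\,y(q)/n_s$. The total inflow into $q$ is at most $Cy(q)$, so the discarded mass is at most $\mu/4$. Each remaining piece gives a tuple $(c,n_s,u_s,v_s)$ in one level of $X$ that depends only on $C$.

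Finally choose $j$ with $\beta^j\ge2$, and keep the best residue class of windows modulo $j+1$. Two consecutive remaining pieces are separated by at least $j$ complete windows, so $2v_s\le u_{s+1}$. Also $\sum_s1/n_s\ge1/(4j+4)$. This is the required chain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iterate}]
Replace each $N$ by the block-diagonal matrix with $|L|$ copies of $N$. This preserves the hypotheses. A vector is now an $L\times L$ matrix $x$, and the output of an $\emptyset$-run is $xN_1\cdots N_n$. So $\env(\cI^+)$ is equivalent to the set of $(\nu,G)$ such that $(\nu,x,G)\in\Run^\emptyset$ for some $x$ with all diagonal entries at least $1$. For one direction, take $x$ slightly above the identity matrix; for the other, use monotonicity. This set is tame by Lemma~\ref{lem:run}.
\end{proof}

\section{From automata to expressions}\label{sec:expressions}

Fix non-decaying automata $\cA$ and $\cB$, with the notation of Section~\ref{sec:prelims}. Throughout this section we assume:
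\begin{equation}\label{eq:P}
 \text{there are no } e\in S \text{ and } q\in Q_\cA \text{ with } e(q,q)=\top. \tag{P}
\end{equation}
If (P) fails, then pumping a loop at $q$ shows that $f_\cA$ grows exponentially. So (P) holds whenever $\cA$ is polynomially bounded. Under (P), all looping states of $\cA$ are plain.

\subsection{Expressions}

Let $e\in S$ and $p,q\in Q_\cA$. A \emph{weighted word of type $(e,p,q)$} is a pair $(\mu,w)$ with $w$ non-empty, $\eta(w)=e$ and $0<\mu\le A(w)(p,q)$. For each idempotent $e$, fix a non-empty word $z=z_e$ with pattern $e$. \emph{Expressions} denote sets of weighted words of one type, and are built as follows.
\begin{itemize}
\item A single weighted word with rational $\mu$ is an expression, and so is a finite union of expressions of the same type.
\item If $\cW$ and $\cW'$ have types $(e,p,r)$ and $(e',r,q)$, then $\cW\cW'=\{(\mu\mu',ww') : (\mu,w)\in\cW,\ (\mu',w')\in\cW'\}$ has type $(ee',p,q)$.
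\item If $\cW$ has type $(e,p,q)$, where $e$ is idempotent and $p\ne q$ are looping, then
\[
 \cW^\oplus=\{(\mu_1+\dots+\mu_n,\ z^2x_1z^2x_2\cdots z^2x_nz^2) : n\ge1,\ (\mu_i,x_i)\in\cW\}
\]
has the same type. Indeed, a run can pass from $p$ to $q$ on any one of the $x_i$.
\end{itemize}
Let $\env(\cW)$ be the envelope of $\{(\mu,B(w)):(\mu,w)\in\cW\}$.

\begin{prop}\label{prop:exprtame}
Every expression has a tame envelope.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:env}, only $\cW^\oplus$ needs attention. Let $L$ be the set of looping states of $\cB$ for $e$. Let $R$ be the $Q_\cB\times L$ submatrix of $B(z)$, and let $R'$ be its $L\times Q_\cB$ submatrix.

We have $RR'\le B(z^2)$. By Lemma~\ref{lem:idem}(b), these two matrices have the same support. They agree at all pairs $r\sim r'$, because every state between $r$ and $r'$ is then looping. By Lemma~\ref{lem:idem}(d), the matrix $B(z^2x_1z^2\cdots x_nz^2)$ therefore agrees, up to a constant factor independent of $n$, with
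\[
 R\,N(x_1)\cdots N(x_n)\,R',\qquad\text{where } N(x)=R'B(x)R .
\]
The matrix $N(x)$ is the $L\times L$ submatrix of $B(zxz)$, and $\eta(zxz)=e$. So the items $(\mu,N(x))$ with $(\mu,x)\in\cW$ satisfy the hypotheses of Proposition~\ref{prop:iterate}, by Lemmas~\ref{lem:idem}(a) and~\ref{lem:env}. That proposition and Lemma~\ref{lem:env} give the result.
\end{proof}

\subsection{Every word is dominated by an expression}

A set $\cU$ of weighted words is \emph{dominated} by a set $\cW$ of the same type if there is a constant $C$ such that, for each $(\mu,w)\in\cU$, some $(\mu',w')\in\cW$ satisfies
\[
 \mu\le C\mu'\qquad\text{and}\qquad B(w')\le C\,B(w).
\]
Thus $w'$ is at least as good a candidate counterexample as $w$, up to a constant. Domination is transitive and is preserved by finite unions and products. We call $\cU$ \emph{reducible} if it is dominated by an expression. Each proof of reducibility below constructs the expression, without needing to know $C$.

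\begin{lem}\label{lem:loosesum}
Let $\cU$ be reducible, of type $(e,p,q)$, with $e$ idempotent and $p\ne q$ looping. Let $\cU^\#$ consist of all
\[
 (\mu_1+\dots+\mu_n,\ y_0x_1y_1\cdots x_ny_n),
\]
where $n\ge1$, $(\mu_i,x_i)\in\cU$, and each $y_i$ is empty or has pattern $e$. Then $\cU^\#$ is reducible.
\end{lem}
\begin{proof}
Let the expression $\cW$ dominate $\cU$ with constant $C\geq1$, and let $(\mu_i',x_i')\in\cW$ correspond to $(\mu_i,x_i)$. Let $K\ge1$ bound the entries of $B(z)$ and $B(z^2)$. Then both matrices are at most $KB(y)$ for every word $y$ with pattern $e$. Let $\cZ=\{(1,z)\}$, of type $(e,p,p)$ or $(e,q,q)$ as needed. We show that $\cW\cup\cZ\cW\cup\cW\cZ\cup\cZ\cW\cZ\cup\cW^\oplus$ dominates $\cU^\#$.

Suppose that $x_1$ or $x_n$ carries at least a third of the mass. Replace it by the corresponding $x'_i$. Replace the prefix before it and the suffix after it by $z$, unless they are empty. This gives an element of one of the first four sets.

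Otherwise, the inner factors carry at least a third of the mass. Choose $j\geq1$ with $\beta^{j-1}\ge CK$. Keep the residue class of inner indices modulo $j+1$ that has the largest mass, and absorb all other $x_i$ into the gaps. This loses a constant factor of the mass. After renumbering, all $y_i$ have pattern $e$, and each of $y_1,\dots,y_{n-1}$ is a product of at least $j$ words with pattern $e$.

Put $G_i=B(x_i'z^2)$ and $H_i=B(x_iy_i)$, so that $G_i\le CKH_i$. Let $i<n$ and $r\sim r'$. If $r$ is plain, then $r=r'$ and $G_i(r,r)=H_i(r,r)=1$. If not, then every $t\sim r$ is looping and not plain, whence
\[
 B(y_i)(t,r')\ge\beta^{j-1}\ge C\,B(z^2)(t,r').
\]
Only such states $t$ lie between $r$ and $r'$, so $G_i(r,r')\le H_i(r,r')$. Lemma~\ref{lem:idem}(d) now gives
\[
 B(z^2x_1'z^2\cdots x_n'z^2)\le K\,(CK)^{|Q|+1}\,B(y_0x_1y_1\cdots x_ny_n).
\]
So we have found a suitable element of $\cW^\oplus$.
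\end{proof}

The operation $\oplus$ accounts for runs of $\cA$ that change state once. The next lemma reduces runs with several changes to nested sums and products.

Let $\alpha_l(i)\ge0$ for $1\le l\le k$ and $1\le i\le n$. For an interval $I$ and $0\le l\le l'\le k$, put
\[
 \Sigma_{l,l'}(I)=\sum_{\substack{i_{l+1}<\dots<i_{l'}\\ \text{all in }I}}\alpha_{l+1}(i_{l+1})\cdots\alpha_{l'}(i_{l'}),
\]
with $\Sigma_{l,l}(I)=1$.

\begin{lem}\label{lem:cluster}
For $k\ge2$ there are $l\in\{1,\dots,k-1\}$ and intervals $I_1<J_1<I_2<J_2<\cdots$, with each $J_s$ starting just after $I_s$, such that
\[
 \Sigma_{0,k}([1,n])\le 3k^22^k\sum_s\Sigma_{0,l}(I_s)\,\Sigma_{l,k}(J_s).
\]
\end{lem}
\begin{proof}
Let $P_l(t)=\Sigma_{0,l}([1,t])$, and put $c_s=0$ for $s\le0$. While $c_s<n$, let $c_{s+1}$ be the least $t>c_s$ such that $P_l(t)>2P_l(c_s)$ for all $1\le l<k$. If there is no such $t\le n$, let $c_{s+1}=n$. Put $J_s=(c_s,c_{s+1}]$.

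For $c_s<n$ and $0\le l<k$ we claim that
\begin{equation}\label{eq:local}
 P_l(c_s)\le2^l\,\Sigma_{0,l}\bigl((c_{s-l},c_s]\bigr).
\end{equation}
This is trivial if $l=0$ or $s=0$. Otherwise, by induction on $l$,
\begin{align*}
 P_l(c_s)&\le2\bigl(P_l(c_s)-P_l(c_{s-1})\bigr)=2\sum_{j<l}P_j(c_{s-1})\,\Sigma_{j,l}(J_{s-1})\\
 &\le2^l\sum_{j<l}\Sigma_{0,j}\bigl((c_{s-l},c_{s-1}]\bigr)\,\Sigma_{j,l}(J_{s-1})\le2^l\,\Sigma_{0,l}\bigl((c_{s-l},c_s]\bigr).
\end{align*}

Next, $P_k(c_{s+1})-P_k(c_s)=\sum_{j<k}P_j(c_s)\Sigma_{j,k}(J_s)$. By the choice of $c_{s+1}$, some $1\le l<k$ has $P_l(c_{s+1}-1)\le2P_l(c_s)$. So the term with $j=0$ is at most $2P_l(c_s)\Sigma_{l,k}(J_s)$. Put $I_s=(c_{s-k+1},c_s]$. Summing over $s$ and using~\eqref{eq:local}, we get
\[
 P_k(n)\le3\cdot2^k\sum_{l=1}^{k-1}\sum_s\Sigma_{0,l}(I_s)\,\Sigma_{l,k}(J_s).
\]
The intervals $I_s\cup J_s$ are disjoint when $s$ ranges over one residue class modulo $k$. Choose the best $l$ and the best class.
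\end{proof}

For a language $W$ of non-empty words with pattern $e$, let
\[
 [W]_{p,q}=\{(A(w)(p,q),\,w) : w\in W,\ A(w)(p,q)>0\}.
\]
Call $W$ reducible if $[W]_{p,q}$ is reducible for all $p,q\in Q_\cA$.

\begin{prop}\label{prop:normalform}
For every $e\in S$, the language of all non-empty words with pattern $e$ is reducible.
\end{prop}
\begin{proof}
Finite languages are reducible, and reducibility is preserved by unions. It is preserved by concatenation, since $\bigcup_r[W]_{p,r}[W']_{r,q}$ dominates $[WW']_{p,q}$. By Theorem~\ref{thm:simon}, it remains to show that $W^+$ is reducible when $W$ is reducible and has an idempotent pattern $e$.

Let $b=2|Q|$. Consider a sequence $q_0\to\dots\to q_k$ of distinct looping states of $\cA$. For $x_1,\dots,x_n\in W^b$, put $\alpha_l(i)=A(x_i)(q_{l-1},q_l)$. Let $\cS(q_0,\dots,q_k)$ be the set of all pairs $(\Sigma_{0,k}([1,n]),\,x_1\cdots x_n)$ with $n\geq 1$ and positive mass. This set is reducible, by induction on $k$:
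\begin{itemize}
\item for $k=0$, it is dominated by $\{(1,z)\}$;
\item for $k=1$, it is contained in $([W^b]_{q_0,q_1})^\#$, and Lemma~\ref{lem:loosesum} applies;
\item for $k\ge2$, Lemma~\ref{lem:cluster} shows that it is dominated by the union, over $1\le l<k$, of the sets $\bigl(\cS(q_0,\dots,q_l)\,\cS(q_l,\dots,q_k)\bigr)^\#$, and Lemma~\ref{lem:loosesum} applies again.
\end{itemize}

Now let $w=w_1\cdots w_N$ with all $w_i\in W$ and $N>2b$. By Lemma~\ref{lem:idem}(c), each run of $\cA$ from $p$ to $q$ is in a non-looping state at no more than $|Q|$ of the $N-1$ inner boundaries. Hence, for some residue class of boundaries modulo $b$, the runs that are in looping states at all boundaries of this class carry at least half of $A(w)(p,q)$.

Cut at these boundaries to write $w=w'x_1\cdots x_nw''$. Here $x_i\in W^b$, and $w',w''$ lie in $W^{\le b}=W\cup\dots\cup W^b$. Since looping states of $\cA$ are plain, a run never returns to one that it has left, and staying in one has weight exactly $1$. So the total weight of the selected runs is
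\[
 \sum_{q_0\to\dots\to q_k}A(w')(p,q_0)\cdot\Sigma_{0,k}([1,n])\cdot A(w'')(q_k,q),
\]
where the sum is over the finitely many sequences of distinct looping states. Thus $[W^+]_{p,q}$ is dominated by the union of $[W^{\le2b}]_{p,q}$ and the sets $[W^{\le b}]_{p,q_0}\,\cS(q_0,\dots,q_k)\,[W^{\le b}]_{q_k,q}$. All of these are reducible.
\end{proof}

\section{Decidability and its consequences}\label{sec:profile}

We can now state the structural result behind Theorem~\ref{thm:main}.

\begin{thm}\label{thm:profile}
Let $\cA,\cB_1,\dots,\cB_l$ be non-decaying automata, where $\cA$ satisfies \textup{(P)}; for instance, $\cA$ may be polynomially bounded. Then the coarse set with levels
\[
 \Pi_C=\{(a,b_1,\dots,b_l)>0 : \text{some word } w \text{ has } a\le Cf_\cA(w) \text{ and } f_{\cB_i}(w)\le Cb_i \text{ for all } i\}
\]
is tame, effectively in the automata.
\end{thm}
\begin{proof}
Let $\cB$ be the disjoint union of the $\cB_i$, with initial states $s_i$, and let $s$ be the initial state of $\cA$. For each $e\in S$ and each final state $q$ of $\cA$, Proposition~\ref{prop:normalform} gives an expression of type $(e,s,q)$ that dominates all weighted words of that type. Let $X$ be the union of the envelopes of these expressions. If $s$ is final, add the envelope of the item $(1,B(\varepsilon))$ for the empty word. By Proposition~\ref{prop:exprtame}, $X$ is tame.

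Consider the tame set of those $(a,b_1,\dots,b_l)$ for which some $(\nu,G)\in X$ satisfies $a\lesssim\nu$, and $G(s_i,t)\lesssim b_i$ for all $i$ and all final states $t$ of $\cB_i$. It is $\sqsubseteq\Pi$, because expressions denote actual weighted words. The reverse inclusion holds by domination, since some final state $q$ receives at least a fraction $1/|Q|$ of $f_\cA(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:normalise} and test (P). If it fails, then $f_\cA$ grows exponentially. In that case $\cB$ is the polynomially bounded automaton, and the answer is no.

Otherwise apply Theorem~\ref{thm:profile} with $l=1$. If $f_\cA\le c\,f_\cB$, then $a/b_1\le cC^2$ on $\Pi_C$. If there is no such $c$, then for every $K$ some word has $f_\cA(w)>Kf_\cB(w)$, and $(f_\cA(w),f_\cA(w)/K)\in\Pi_1$. So the answer is no exactly when $a/b_1$ is unbounded on some level of $\Pi$. This is decidable by Lemma~\ref{lem:test}.
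\end{proof}

\subsection{Joint asymptotics and optimal exponents}

\begin{cor}\label{cor:terms}
Let $f_1,\dots,f_l$ be computed by polynomially bounded non-decaying automata. Then the coarse set with levels
\[
 J_C=\{a\in\R_{>0}^l : \text{some word } w \text{ has } a_i/C\le f_i(w)\le Ca_i \text{ for all } i\}
\]
is tame. Let $E$ and $E'$ be terms built from the $f_i$ using $+$, $\times$, $/$, $\min$, $\max$ and rational powers. On the words where all $f_i$ are positive, it is decidable whether $E=O(E')$, and whether $E=o(E')$ as $|w|\to\infty$.
\end{cor}
\begin{proof}
The product automaton for $f_1\cdots f_l$ is polynomially bounded and non-decaying. Use it as $\cA$ in Theorem~\ref{thm:profile}, and let $\cB_i$ compute $f_i$. The inequalities $a_1\cdots a_l\lesssim f_1(w)\cdots f_l(w)$ and $f_i(w)\lesssim a_i$ together force $a_i\lesssim f_i(w)$ for each $i$. So $J$ is equivalent to the tame set $(a_1\cdots a_l,a_1,\dots,a_l)\in\Pi$.

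By induction on terms, the relation $t\lesssim E(a)\lesssim t$ is tame. Now $E=O(E')$ fails exactly when $E/E'$ is unbounded on some level of $J$. For little-o, add the function $|w|+1$ to the list. Then $E=o(E')$ fails exactly when its coordinate is unbounded on some level of $J\cap\{E'\lesssim E\}$. Lemma~\ref{lem:test} decides both questions.
\end{proof}

\begin{cor}\label{cor:exponent}
Let $\cA$ and $\cB$ be non-decaying, with $\cA$ polynomially bounded. Then
\[
 t^*=\inf\{t>0 : f_\cA=O(f_\cB^{\,t})\}
\]
is rational or $\infty$, and is computable. It is decidable whether the infimum is attained.
\end{cor}
\begin{proof}
If some word has $f_\cA(w)>0=f_\cB(w)$, which is an NFA inclusion test, then $t^*=\infty$. Otherwise $b_1\geq1/C$ on $\Pi_C$. Let $\Gamma$ be the set of first rows $(\alpha,\gamma)$ of plans in $\Theta_1(\Pi)\cup\Theta_2(\Pi)$. All of them have $\gamma\ge0$. The set $\Gamma$ is definable in linear arithmetic and is closed under multiplication by positive reals. Hence
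\[
 t_0=\inf\{t>0:\alpha\le t\gamma\text{ for all }(\alpha,\gamma)\in\Gamma\}
\]
is rational or $\infty$, and is computable.

We have $f_\cA=O(f_\cB^{\,t})$ exactly when $a/b_1^t$ is bounded on every level of $\Pi$. For $0<t<t_0$, some first row has $\alpha>t\gamma$, so the ratio is unbounded by Lemma~\ref{lem:test}. Let $t>t_0$, and suppose that the ratio is unbounded. Lemma~\ref{lem:test} gives a plan whose first non-zero row has $\alpha\ge t\gamma$. Deleting a zero row preserves membership, so this row is in $\Gamma$. But also $\alpha\le t'\gamma$ for some $t'<t$, which forces $\alpha=\gamma=0$, a contradiction.

So $t^*=t_0$. If $0<t^*<\infty$, then Lemma~\ref{lem:test} also decides the case $t=t^*$.
\end{proof}

\subsection{Queries, transducers and Markov chains}

\begin{cor}\label{cor:apps}
The big-O problem is decidable for each of the following pairs of functions.
\begin{enumerate}
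\item[(a)] The number of accepting runs of a polynomially ambiguous NFA, and that of an arbitrary NFA.
\item[(b)] The numbers of assignments satisfying two MSO formulas on words, where one formula has only first-order free variables.
\item[(c)] The output lengths of two polyregular functions.
\item[(d)] The functions of two polynomially ambiguous weighted automata, such as labelled Markov chains, in which every transition on a cycle has a weight $\kappa(a)$ that depends only on its letter $a$, with the same $\kappa$ for both automata.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is a special case of Theorem~\ref{thm:main}. For (b), take a deterministic automaton for the formula, over letters annotated with the values of the variables, and erase the annotations. The resulting automaton has weights in $\N$ and counts the assignments. With $k$ first-order variables and no others, there are at most $|w|^k$ of these.

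For (c), polyregular functions are effectively MSO interpretations~\cite{BKL19}, so their output lengths are finite sums of counts of tuples as in (b). For (d), divide the weight of every $a$-transition by $\kappa(a)$, taking $\kappa(a)=1$ for letters that occur on no cycle. This does not change the ratio of the two functions. All cycles now have weight $1$, so the weights of runs are bounded, and Theorem~\ref{thm:main} applies.
\end{proof}

By the connection described in~\cite{CKMP22}, part (d) decides whether such a Markov chain is $\varepsilon$-differentially private for some $\varepsilon$.

\section{Conclusion}

For weights in $\N$, polynomial growth of either automaton makes the big-O problem decidable, whereas without a growth restriction it is undecidable. The algorithm builds one sentence of linear real arithmetic. Its witnesses go beyond pumping: they may contain unboundedly many factors of different sizes, separated by very large gaps.

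We have not determined the complexity of the problem. Because the proof uses compactness, it also gives no bound on the constant in a positive instance. The argument relies on counters that never decrease, so it says nothing about automata with decaying cycles in general. Another natural question is the extension to trees, where even the depth of a balanced tree introduces a logarithm.

\begin{thebibliography}{CLM{\etalchar{+}}22}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Bel22]{Bel22} P.~C. Bell. Polynomially ambiguous probabilistic automata on restricted languages. \emph{J. Comput. Syst. Sci.}, 127, 2022.

\bibitem[BGLZ24]{BGLZ24} P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche. Ramsey quantifiers in linear arithmetics. \emph{Proc. ACM Program. Lang.}, 8 (POPL), 2024.

\bibitem[BKL19]{BKL19} M.~Boja\'nczyk, S.~Kiefer, and N.~Lhote. String-to-string interpretations with polynomial-size output. In \emph{ICALP}, 2019.

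\bibitem[BM14]{BM14} B.~Bukh and J.~Matou\v{s}ek. Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in dimension~1. \emph{Duke Math. J.}, 163, 2014.

\bibitem[Boj23]{Boj23} M.~Boja\'nczyk. On the growth rate of polyregular functions. In \emph{LICS}, 2023. arXiv:2212.11631.

\bibitem[BRST22]{BRST22} G.~Blekherman, A.~Raymond, M.~Singh, and R.~R. Thomas. Tropicalization of graph profiles. \emph{Trans. Amer. Math. Soc.}, 375, 2022.

\bibitem[CD13]{CD13} T.~Colcombet and L.~Daviaud. Approximate comparison of distance automata. In \emph{STACS}, 2013.

\bibitem[CDL23]{CDL23} T.~Colcombet, G.~Dou\'eneau-Tabot, and A.~Lopez. $\mathbb Z$-polyregular functions. In \emph{LICS}, 2023. arXiv:2207.07450.

\bibitem[CKMP22]{CKMP22} D.~Chistikov, S.~Kiefer, A.~S. Murawski, and D.~Purser. The big-O problem. \emph{Log. Methods Comput. Sci.}, 18(1):40, 2022. arXiv:2007.07694.

\bibitem[CLMPW22]{CLMPW22} W.~Czerwi\'nski, E.~Lefaucheux, F.~Mazowiecki, D.~Purser, and M.~A. Whiteland. The boundedness and zero isolation problems for weighted automata over nonnegative rationals. In \emph{LICS}, 2022. arXiv:2205.13516.

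\bibitem[DPT23]{DPT23} L.~Daviaud, D.~Purser, and M.~Tcheng. The big-O problem for max-plus automata is decidable (PSPACE-complete). arXiv:2304.05229. Conference version by Daviaud and Purser in \emph{LICS}, 2023.

\bibitem[GE98]{GE98} K.-G. Grosse-Erdmann. \emph{The Blocking Technique, Weighted Mean Operators and Hardy's Inequality}. Lecture Notes in Mathematics 1679. Springer, 1998.

\bibitem[GLN25]{GLN25} P.~Gallot, N.~Lhote, and L.~T.~D. Nguy\^en. The structure of polynomial growth for tree automata/transducers and MSO set queries. arXiv:2501.10270, 2025.

\bibitem[KR11]{KR11} S.~Kopparty and B.~Rossman. The homomorphism domination exponent. \emph{European J. Combin.}, 32, 2011.

\bibitem[Sch61]{Sch61} M.-P. Sch\"utzenberger. On the definition of a family of automata. \emph{Information and Control}, 4, 1961.

\bibitem[Sch62]{Sch62} M.-P. Sch\"utzenberger. Finite counting automata. \emph{Information and Control}, 5, 1962.

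\bibitem[Sim90]{Sim90} I.~Simon. Factorization forests of finite height. \emph{Theor. Comput. Sci.}, 72, 1990.

\bibitem[TZ12]{TZ12} K.~Tent and M.~Ziegler. \emph{A Course in Model Theory}. Cambridge University Press, 2012.

\bibitem[WS91]{WS91} A.~Weber and H.~Seidl. On the degree of ambiguity of finite automata. \emph{Theor. Comput. Sci.}, 88, 1991.

\end{thebibliography}
\end{document}
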